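\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The Hopf lemma without scaling]{The Hopf lemma and H\"older regularity for elliptic L\'evy operators without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

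\begin{abstract}
We study subsolutions of $-Au+cu=0$ in a bounded domain when all that is known about the L\'evy operator $A$ is that the real part of its symbol grows at least like $|\xi|^\alpha$. Nothing is assumed about the support, absolute continuity or scaling of the jump measure. For symmetric operators with $\alpha>2/3$ we prove, in every Lipschitz domain, the Hopf lemma with the principal eigenfunction as the bottom function, together with intrinsic ultracontractivity. For each $\alpha<2/3$ both can fail in a triangle. In domains of class $C^{0,\gamma}$ the critical order is $2/(2+\gamma)$. Without symmetry both properties hold in Lipschitz domains for $\alpha>4/3$, and this order is critical for intrinsic ultracontractivity.

In the symmetric case we allow bounded measurable coefficients in divergence form. For such operators the same method gives the De Giorgi--Nash theorem for every $\alpha>0$, with no upper bound on the symbol.
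\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$ be a bounded domain and let
\begin{equation}\label{A}
Au(x)=\frac12{\rm Tr}(Q\nabla^2u(x))+b\cdot\nabla u(x)+\int_{\R^d}\big(u(x+y)-u(x)-1_{\{|y|\le1\}}\,y\cdot\nabla u(x)\big)\nu(dy)
\end{equation}
be a L\'evy operator. Thus $Q$ is a non-negative definite matrix, $b\in\R^d$ and $\int\min\{1,|y|^2\}\,\nu(dy)<\infty$. The symbol $\psi$ is defined by $Ae^{i\xi\cdot x}=-\psi(\xi)e^{i\xi\cdot x}$. We work under the following condition.

\medskip
\begin{center}
\begin{minipage}{0.85\textwidth}
\textbf{Ellipticity condition $E(\alpha)$:} $\alpha\in(0,2]$ and, for some $c_0>0$,
\[
1+{\rm Re}\,\psi(\xi)\ge c_0|\xi|^\alpha,\qquad\xi\in\R^d.
\]
\end{minipage}
\end{center}
\medskip

Our main result, Theorem \ref{main}, says that if $\alpha$ exceeds an explicit critical order, then this condition alone implies the Hopf lemma in its strongest form. Every weak subsolution $u$ of
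\begin{equation}\label{eq}
(-A+c)u=-g\quad\text{in }D,\qquad c,g\ge0,
\end{equation}
whose supremum $\bar u$ is non-negative satisfies
\begin{equation}\label{hopf}
\bar u-u(x)\ge a\,\varphi_D(x)\int_D(\bar u-u+c\bar u+g)\,\hat\varphi_D\,dy,\qquad x\in D.
\end{equation}
Here $\varphi_D$ and $\hat\varphi_D$ are the principal eigenfunctions of $A$ and of its dual in $D$, and $a>0$ does not depend on $u$. The bottom function $\varphi_D$ cannot be improved, since $-\varphi_D$ is itself a subsolution for $g=0$. We obtain \eqref{hopf} from the intrinsic ultracontractivity of the killed semigroup, which is part of the theorem.

Two classes of operators are considered.
\begin{itemize}
\item[L)] $A$ is an arbitrary operator of the form \eqref{A}.
\item[S)] $b=0$, the measure $\nu$ is symmetric, and $A$ is the operator associated with the form
\begin{multline*}
\cE(u,v)=\frac12\int\nabla u\cdot\mathbf a(x)\nabla v\,dx\\
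+\frac12\iint(u(x+y)-u(x))(v(x+y)-v(x))\,k(x,x+y)\,\nu(dy)\,dx.
\end{multline*}
The matrix $\mathbf a$ and the function $k$ are symmetric and Borel, and $\Lambda^{-1}Q\le\mathbf a\le\Lambda Q$, $\Lambda^{-1}\le k\le\Lambda$ for some $\Lambda\ge1$. In this case $\psi$ still denotes the symbol of \eqref{A}.
\end{itemize}
The critical orders are collected in the table below. Above them, \eqref{hopf} and intrinsic ultracontractivity hold for all operators and domains of the given class. Below them there are planar counterexamples with constant coefficients, see Theorem \ref{sharp}.

\medskip
\begin{center}
\begin{tabular}{c|c|c|c}
operators & domains & critical order & what fails below it\\ \hline
S) & Lipschitz & $2/3$ & the Hopf lemma \eqref{hopf}\\
S) & $C^{0,\gamma}$ & $2/(2+\gamma)$ & the Hopf lemma \eqref{hopf}\\
S) & continuous boundary & $1$ & the Hopf lemma \eqref{hopf}\\
L) & Lipschitz & $4/3$ & intrinsic ultracontractivity
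\end{tabular}
\end{center}
\medskip

In the interior there is no critical order. Theorem \ref{holder} shows that under S) and $E(\alpha)$, with any $\alpha>0$, bounded solutions are H\"older continuous, with an exponent depending only on $d$, $\alpha$ and $\Lambda$.

Condition $E(\alpha)$ allows $\nu$ to be singular, to vanish on long ranges of scales, and to have different orders in different directions. The directions may also change from one scale to the next. Euclidean balls are then unrelated to the operator and carry no useful Poincar\'e inequality. We replace them by sets that the operator selects. If a set has a small spectral gap, then one of its nodal sets has at most half of its volume and a principal eigenvalue that is not much larger. This cannot be repeated many times, so every set contains a subset with a large gap. The ground state of that subset, and its translates, serve as our test functions.

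We now turn to earlier work. Klimsiak and Komorowski \cite{KK} proved a Hopf lemma for general L\'evy type operators under an irreducibility assumption, with a bottom function that is not explicit. They showed that $\varphi_D$ is admissible exactly when the resolvent of the $\varphi_D$-Doob transform is uniformly ergodic, and that intrinsic ultracontractivity gives a quantitative bound of Morel--Oswald type, cf.\ \cite{BC}. This leaves the problem of recognizing these properties from the operator, which is the one addressed here. Hopf lemmas with explicit rates are known in regular domains for operators with scaling, see \cite{GS,BL} and, for general symmetric operators of a fixed order, Grube and Ros-Oton \cite{GR}.

Intrinsic ultracontractivity was introduced by Davies and Simon \cite{DS}, who proved it for the Laplacian in Lipschitz domains. Much rougher domains were treated for diffusions in \cite{Ban,Dav,BB}. Most results for jump processes use the possibility of jumping from the boundary directly into the interior, see \cite{Kul,Grz,KS}. Closest to ours is the work of Chen and Wang \cite{CW}. They treat L\'evy processes for which ${\rm supp}\,\nu$ contains a ball around the origin. In the symmetric case, for a class of domains containing the Lipschitz ones, they also allow certain singular measures of stable type. As far as we know, neither a result under $E(\alpha)$ alone nor the critical orders above have appeared before.

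H\"older estimates for non-local forms with measurable coefficients were proved in \cite{Kas,CCV}, for singular measures with energy comparable to a fractional Sobolev norm in \cite{DK}, and for sums of one-dimensional operators of different orders in \cite{CK}. Each of these results uses matching upper and lower bounds on the energy. Some structure is needed: by \cite{BBCK}, harmonic functions can be discontinuous if the kernel is only assumed to lie between two stable kernels of different orders. Theorem \ref{holder} shows that comparability of the coefficients with those of some translation invariant elliptic form is enough.

Several of our tools are borrowed. Lemma \ref{log} is a version of Moser's logarithmic estimate \cite{Mos}, and additive cut-offs in De Giorgi's iteration were used in \cite{CCV}. Repeated splitting until a gap appears is the idea behind expander decompositions of graphs, see \cite{KVV}. Working only at scales where a doubling property happens to hold is familiar from \cite{Kle}. The iteration in Section \ref{sec.step} is a variant of the box argument of \cite{BB,Aik}, and the passage from intrinsic ultracontractivity to \eqref{hopf} follows \cite{KK}.

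The paper is arranged as follows. Section \ref{sec.pre} fixes the notation. Section \ref{sec.main} contains the main result and its proof. Interior regularity is proved in Section \ref{sec.holder}, and the counterexamples are constructed in Section \ref{sec.sharp}. The questions that we leave open are listed in Remark \ref{open}.

\section{Preliminaries}\label{sec.pre}

\subsection{Basic notation}
We write $|S|$ for the Lebesgue measure of $S$, $f_z:=f(\cdot-z)$ for translates, and $\delta_D(x):={\rm dist}(x,D^c)$. The letter $C$ denotes constants that may change from line to line.

A bounded domain is \emph{of class $C^{0,\gamma}$}, $0\le\gamma\le1$, if near each boundary point it coincides, in suitable orthonormal coordinates, with the region above the graph of a $\gamma$-H\"older function. For $\gamma=0$ we mean a continuous function. By compactness there are then $r_D>0$ and a function $\varrho$, with $0<\varrho(s)\le s$, such that for every $x\in D$ there is a unit vector $e$ satisfying
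\begin{equation}\label{geom}
\delta_D(z+se)\ge\varrho(s),\qquad z\in D\cap B(x,r_D),\quad0<s\le r_D.
\end{equation}
If $\gamma>0$, we take $\varrho(s)=C^{-1}s^{1/\gamma}$. This is the only property of $\partial D$ that we use.

\subsection{Symmetric forms}
Assume S) and $E(\alpha)$. Put
\begin{gather*}
\Gamma(u)(x):=\frac12\nabla u(x)\cdot Q\nabla u(x)+\frac12\int(u(x+y)-u(x))^2\,\nu(dy),\\
\cE_0(u):=\int\Gamma(u)\,dx=\int\psi|\hat u|^2\,d\xi,
\end{gather*}
where $\hat u$ is the unitary Fourier transform. Only derivatives along the range of $Q$ occur. Writing $\cE(u)=\cE(u,u)$, we have $\Lambda^{-1}\cE_0\le\cE\le\Lambda\cE_0$.

Let $\cF:=\{u\in L^2:\cE_0(u)<\infty\}$. For a Borel set $S$, let $\cF(S)$ consist of those $u\in\cF$ that vanish a.e.\ outside $S$. Let $\cA$ be the set of sums of a constant and a bounded element of $\cF$. It is an algebra, and it is stable under composition with Lipschitz functions. For $u\in\cF$ or $u\in\cA$ we have
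\begin{equation}\label{plus}
\cE(u^+)\le\cE(u,u^+),
\end{equation}
and likewise for $\cE_0$. For $u\in\cF$ and $\zeta\in C_c^\infty$ with $0\le\zeta\le1$,
\begin{equation}\label{cut}
\cE_0(\zeta u)\le2\cE_0(u)+2\|\Gamma(\zeta)\|_\infty\|u\|_2^2.
\end{equation}
If $\phi\in\cF(S)$ and $R\in\cA$, then only pairs with at least one point in $S$ contribute to $\cE(R,\phi)$. Hence
\begin{equation}\label{CS}
\cE(R,\phi)^2\le2\Lambda^2\|\Gamma(R)\|_\infty\,|S|\,\cE_0(\phi).
\end{equation}

Define
\[
\lambda(S):=\inf\{\cE_0(u):u\in\cF(S),\ \|u\|_2=1\},\qquad N(L):=(2\pi)^{-d}|\{\psi\le L\}|.
\]
A unit vector $u\in\cF(S)$ satisfies $|\hat u|^2\le(2\pi)^{-d}|S|$. Therefore
\begin{equation}\label{unc}
|S|\,N(L)\le\tfrac12\quad\text{implies}\quad\lambda(S)\ge L/2.
\end{equation}
By $E(\alpha)$ we have $N(L)\le CL^{d/\alpha}$ for $L\ge1$, and so
\begin{equation}\label{FK}
1+\lambda(S)\ge C^{-1}|S|^{-\alpha/d}.
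\end{equation}
Moreover $\cF\subset H^{\alpha/2}$, so $\cF(S)$ is compactly embedded in $L^2$ when $S$ is bounded.

We also use the condition
\begin{itemize}
\item[$U(\beta)$:] $\beta\in[\alpha,2]$ and $\psi(\xi)\le C(1+|\xi|^\beta)$.
\end{itemize}
\emph{It always holds with $\beta=2$.} Rescaling a bump function, we see that it gives $\lambda(B(x,r))\le Cr^{-\beta}$ for $r\le1$.

\subsection{The killed semigroup}\label{sec.semi}
Let $(X_t,P_x)$ be the L\'evy process generated by $A$ in case L), and the Hunt process of $(\cE,\cF)$ in case S), see \cite{FOT}. Denote by $\tau_V$ the exit time from $V$, and let
\[
P^D_tf(x):=\E_x[f(X_t),\,t<\tau_D].
\]
The adjoint of $P_t^D$ in $L^2(D)$ is denoted by $\hat P^D_t$.

In case S), $(P_t^D)$ is the semigroup of $(\cE,\cF(D))$. Indeed, $C_c^\infty(D)$ is dense in $\cF(D)$, as one sees by using a partition of unity, the translations in \eqref{geom} and mollification. In case L), $(\hat P_t^D)$ is the killed semigroup of $-X$. In both cases
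\begin{equation}\label{ultra}
\|P^D_tf\|_\infty\le Ct^{-d/\alpha}\|f\|_1,\qquad0<t\le1.
\end{equation}
For S) this follows from the Nash inequality for $H^{\alpha/2}$ and \cite[Theorem 2.1]{CKS}. For L) it follows from Fourier inversion, which shows that $X_t$ has under $P_0$ a density $p_t\le Ct^{-d/\alpha}$.

In case L), Dynkin's formula for a rescaled bump function gives
\begin{equation}\label{exit}
P_x(\tau_{B(x,r)}\le t)\le Ct/r^2,\qquad0<r\le1.
\end{equation}
For bounded $f$ we have $|P^D_tf(x)-\E_xP^D_{t-s}f(X_s)|\le\|f\|_\infty P_x(\tau_D\le s)$, and the expectation is continuous in $x$. Letting $s\to0$, we see that $P_t^Df$ is continuous in $D$.

\subsection{Weak subsolutions}
Let $c,g\ge0$ be bounded Borel functions on $D$ and put $e_c(t):=\exp\{-\int_0^tc(X_s)\,ds\}$. We use the notion of subsolution from \cite{KK}.

\begin{definition}
A bounded Borel function $u$ on $\R^d$ is a \emph{weak subsolution} of \eqref{eq} if
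\begin{equation}\label{sub}
u(x)\le\E_x\big[e_c(t\wedge\tau_D)u(X_{t\wedge\tau_D})\big]-\E_x\int_0^{t\wedge\tau_D}e_c(s)g(X_s)\,ds,\qquad t\ge0,\ x\in D.
\end{equation}
\end{definition}

When the coefficients are not constant, \eqref{sub} is required only for a.e.\ $x$. We denote by $\bar u$ the supremum of $u$ over ${\rm cl}\,D\cup(D+{\rm supp}\,\nu)$. By the Ikeda--Watanabe formula, $X_{\tau_D}$ lies in this set almost surely.

\section{The main result -- Hopf's lemma with the principal eigenfunction}\label{sec.main}

\begin{theorem}\label{main}
Let $D$ be a bounded domain of class $C^{0,\gamma}$. Assume $E(\alpha)$ and one of the following:
\begin{enumerate}
\item[1)] S) and $U(\beta)$ hold, and $\dfrac1\alpha-\dfrac\gamma\beta<1$;
\item[2)] L) holds, $\gamma=1$ and $\alpha>4/3$.
\end{enumerate}
Then there are $\lambda_D\ge0$ and bounded, continuous, strictly positive functions $\varphi_D,\hat\varphi_D$ on $D$ such that $P_t^D\varphi_D=e^{-\lambda_Dt}\varphi_D$ and $\hat P_t^D\hat\varphi_D=e^{-\lambda_Dt}\hat\varphi_D$. The semigroup is intrinsically ultracontractive: for every $t>0$ there is $C_t$ such that
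\begin{equation}\label{IU}
C_t^{-1}\varphi_D(x)\int_Df\hat\varphi_D\,dy\le P^D_tf(x)\le C_t\,\varphi_D(x)\int_Df\hat\varphi_D\,dy,\qquad f\ge0.
\end{equation}
Moreover, there is $a>0$, depending only on $A$, $D$ and $\|c\|_\infty$, such that \eqref{hopf} holds for every weak subsolution of \eqref{eq} with $\bar u\ge0$.

The inequalities hold for all $x\in D$ if the coefficients are constant, and for a.e.\ $x\in D$ otherwise.
\end{theorem}

With $\beta=2$, which is no restriction on the operator, the condition in 1) reads $\alpha>2/(2+\gamma)$. For operators of exact order $\alpha$ it reads $\alpha+\gamma>1$.

The proof has four parts. Section \ref{sec.prof} introduces the test functions. Section \ref{sec.step} derives the theorem from estimate \eqref{key}, and Sections \ref{sec.sym} and \ref{sec.non} prove that estimate in the two cases.

\subsection{Preliminaries}\label{sec.prof}
Here we assume S) and $E(\alpha)$. For $f\ge0$ with $\|f\|_2=1$ and $w\in\cA$, let $\Var_f(w)$ be the variance of $w$ with respect to $f^2dx$, and let
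\[
\cE_0^f(w):=\frac12\int f^2\,\nabla w\cdot Q\nabla w\,dx+\frac12\iint f(x)f(x+y)(w(x+y)-w(x))^2\,\nu(dy)\,dx.
\]

\begin{definition}
A \emph{$(K,L)$-profile} is a bounded, compactly supported function $f\in\cF$ such that $f\ge0$, $\|f\|_2=1$, $\cE_0(f)\le K$ and
\begin{equation}\label{poinc}
L\Var_f(w)\le\cE^f_0(w),\qquad w\in\cA.
\end{equation}
\end{definition}

The definition involves only $\cE_0$, so translates of a profile are profiles.

\begin{lemma}\label{split}
Let $S_0$ be a bounded Borel set with $\lambda(S_0)<\infty$, and let $L>0$. There are an integer $n\ge0$ and a set $S\subset S_0$ with $|S|\le2^{-n}|S_0|$ such that $\cF(S)$ contains a $(\lambda(S_0)+nL,L)$-profile.
\end{lemma}

\begin{proof}
Let $S$ be bounded and $\lambda:=\lambda(S)<\infty$. By compactness, $\lambda$ is attained at a unit vector $f\ge0$. Let $\lambda'$ be the infimum of $\cE_0$ over the unit vectors of $\cF(S)$ orthogonal to $f$.

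Suppose that $\lambda'<\lambda+L$, and let $u$ attain $\lambda'$. Then $\cE_0(u,\phi)=\lambda'\int u\phi\,dx$ for all $\phi\in\cF(S)$. By \eqref{plus}, $\cE_0(u^\pm)\le\lambda'\|u^\pm\|_2^2$. If $u$ changes sign, consider the sets $\{u>0\}$ and $\{u<0\}$. Otherwise consider $\{u\ne0\}$ and $\{f>0\}$, which are a.e.\ disjoint by orthogonality. In either case one of the two sets, say $S'$, satisfies $|S'|\le|S|/2$ and $\lambda(S')\le\lambda+L$.

Starting from $S_0$, replace $S$ by $S'$ for as long as $\lambda'<\lambda+L$. By \eqref{FK} the procedure stops, say after $n$ steps. For the final set we have $\lambda\le\lambda(S_0)+nL$ and $\lambda'\ge\lambda+L$.

The corresponding $f$ is bounded. Indeed, $(\cE_0,\cF(S))$ is the increasing limit, as $j\to\infty$, of the forms $\cE_0(u)+j\int_{S^c}u^2dx$. By the monotone convergence theorem for forms \cite{Sim}, its semigroup is dominated by that of $(\cE_0,\cF)$, which maps $L^2$ into $L^\infty$.

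Finally, let $w\in\cA$ satisfy $\int wf^2dx=0$. Then $fw,fw^2\in\cF(S)$ and $fw\perp f$. Expanding the squares, we get
\[
\cE_0^f(w)=\cE_0(fw)-\cE_0(f,fw^2)\ge(\lambda'-\lambda)\|fw\|_2^2,
\]
and \eqref{poinc} follows.
\end{proof}

\begin{lemma}\label{log}
Let $f$ be a $(K,L)$-profile. Let $v,R\in\cA$ satisfy $v\ge1$, $\Gamma(R)\le K$ and
\[
\cE(v,\phi)\ge\cE(R,\phi)-K\int\phi\,dx\qquad\text{for }\phi=f^2/v.
\]
Then $\Var_f(\log v)\le CK/L$, where $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Write $f,v$ for the values at $x$ and $f',v'$ for the values at $x+y$. Put $P:=\sqrt{vv'}\,|f/v-f'/v'|$. Then
\begin{gather*}
P^2=(f-f')^2-(v-v')\Big(\frac{f^2}v-\frac{f'^2}{v'}\Big),\qquad
\Big|\frac{f^2}v-\frac{f'^2}{v'}\Big|\le fP+f'|f-f'|,\\
\sqrt{ff'}\,|\log v-\log v'|\le P+|f-f'|.
\end{gather*}
The first relation is an identity, and the second uses $v,v'\ge1$. The third follows from $\sqrt{st}\,|\log(s/t)|\le|s-t|$, applied to $(f,f')$ and to $(f\sqrt{v'/v},f'\sqrt{v/v'})$. For the local part put $\mathbf P:=\nabla f-f\nabla\log v$. Then
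\[
\mathbf P\cdot\mathbf a\mathbf P=\nabla f\cdot\mathbf a\nabla f-\nabla v\cdot\mathbf a\nabla(f^2/v),\qquad\nabla(f^2/v)=(f/v)(\mathbf P+\nabla f).
\]
Let $\Pi:=\frac12\int\mathbf P\cdot\mathbf a\mathbf P\,dx+\frac12\iint P^2k\,\nu(dy)\,dx$. These relations and the Cauchy--Schwarz inequality give
\[
\Pi=\cE(f)-\cE(v,f^2/v)\le(\Lambda+1)K+|\cE(R,f^2/v)|\le CK+C\sqrt K\big(\sqrt\Pi+\sqrt K\big).
\]
Since $\Pi$ is finite, $\Pi\le CK$. Hence $\cE_0^f(\log v)\le2\Lambda\Pi+2K\le CK$, and \eqref{poinc} applies.
\end{proof}

To a $(K,L)$-profile $f$ we attach the function
\[
\rho(z):=\|f-f_z\|_2 .
\]
It is even and subadditive. Since $|1-e^{is}|^2\le4|s|^\alpha$, Plancherel's theorem and $E(\alpha)$ give
\begin{equation}\label{rho}
\rho(z)^2\le C(1+K)|z|^\alpha.
\end{equation}
If $\rho(z)\le1$, then $\int ff_z\,dx\ge1/2$. Let $m_0$ and $m_z$ be the means of $w$ with respect to $f^2dx$ and $f_z^2dx$. Integrating $|m_0-m_z|\le|w-m_0|+|w-m_z|$ against $ff_z$, we obtain
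\begin{equation}\label{overlap}
\Big|\int wf^2dx-\int wf_z^2dx\Big|\le2\Var_f(w)^{1/2}+2\Var_{f_z}(w)^{1/2}\qquad\text{if }\rho(z)\le1.
\end{equation}

\subsection{Main step in the proof of Theorem \ref{main}}\label{sec.step}
In Sections \ref{sec.sym} and \ref{sec.non} we construct $\varphi_D,\hat\varphi_D$ and show that each $P_t^D$ is \emph{positivity improving}, that is, $P_t^Df>0$ a.e.\ for every non-zero $f\ge0$. We also find $\kappa,\theta\in(0,1)$ such that, for all small $t$,
\begin{equation}\label{key}
P^D_t1\le1-\kappa+\exp(t^{-\theta})\,\varphi_D.
\end{equation}
The assumptions are invariant under passage to the dual operator, so \eqref{key} holds for $\hat P^D_t$ and $\hat\varphi_D$ as well.

\subsubsection*{Conclusion of the proof under \eqref{key}}
Since $P_t^D\varphi_D\le\varphi_D$, iteration of \eqref{key} gives
\[
P^D_{nt}1\le e^{-\kappa n}+\kappa^{-1}\exp(t^{-\theta})\varphi_D.
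\]
For large $j$ put $M_j:=2^{j\theta}$, $n_j:=\lceil(M_{j+1}+j)/\kappa\rceil$ and $s_j:=\sum_{i\ge j}n_i2^{-i}$. As $\theta<1$, we have $s_j\to0$. Use the last display with $n=n_j$ and $t=2^{-j}$, and apply $P^D_{s_{j+1}}$ to it. This gives
\[
P^D_{s_j}1\le e^{-M_{j+1}-j}P^D_{s_{j+1}}1+\kappa^{-1}e^{M_j}\varphi_D.
\]
Repeated substitution yields $P^D_{s_j}1\le\kappa^{-1}(e^{M_j}+\sum_{i\ge j}e^{-i})\varphi_D$. Hence $P_t^D1\le C_t\varphi_D$ for every $t>0$, and likewise $\hat P^D_t1\le C_t\hat\varphi_D$. By \eqref{ultra}, for $f\ge0$,
\[
P^D_{3t}f\le\|P^D_{2t}f\|_\infty P^D_t1\le C_t\,\varphi_D\int_Df\,\hat P_t^D1\,dy\le C_t\,\varphi_D\int_Df\hat\varphi_D\,dy.
\]
This is the upper bound in \eqref{IU}.

For the lower bound, let $p^D_t$ be the kernel of $P_t^D$, and put
\[
\pi:=\varphi_D\hat\varphi_D\,dx,\qquad q_t(x,y):=\frac{e^{\lambda_Dt}p_t^D(x,y)}{\varphi_D(x)\hat\varphi_D(y)}.
\]
The kernel $q_t$ is bounded. For a.e.\ $x$ and $y$, the functions $q_t(x,\cdot)$ and $q_t(\cdot,y)$ belong to
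\[
\mathcal K:=\Big\{h:\ 0\le h\le\|q_t\|_\infty,\ \int h\,d\pi=1\Big\},
\]
which is weakly compact in $L^2(\pi)$. The operator $\mathcal Q$ with kernel $q_t$ is compact and positivity improving. So $\langle h,\mathcal Qh'\rangle_\pi$ attains a positive minimum on $\mathcal K\times\mathcal K$. Since $q_{3t}(x,y)=\langle q_t(x,\cdot),\mathcal Qq_t(\cdot,y)\rangle_\pi$, the lower bound follows for a.e.\ $x$. If the coefficients are constant, then $P_s^D(x,\cdot)$ is absolutely continuous for every $x$. Applying $P_s^D$ extends \eqref{IU} to all $x\in D$.

Finally, let $u$ be a weak subsolution with $\bar u\ge0$, and put $v:=\bar u-u$. Since $1-e_c(t)=\int_0^te_c(s)c(X_s)\,ds$ and $v(X_{\tau_D})\ge0$, inequality \eqref{sub} with $t=2$ gives
\[
v\ge e^{-2\|c\|_\infty}\Big(P_2^Dv+\int_1^2P^D_s(c\bar u+g)\,ds\Big).
\]
Writing $P_s^D=P^D_{s-1}P_1^D$ and using \eqref{IU} for $t=1$, we obtain \eqref{hopf}.

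\subsection{The proof of \eqref{key} in the symmetric case}\label{sec.sym}
We assume S), $E(\alpha)$ and $U(\beta)$. The restriction on $\alpha,\beta,\gamma$ is used only at the end of this subsection.

Let $\lambda_D>0$ be the lowest eigenvalue of $(\cE,\cF(D))$ and let $\varphi_D\ge0$ be a corresponding eigenfunction. It is bounded by \eqref{ultra}, and we normalize it by $\|\varphi_D\|_\infty=1$. Put $w:=-\log\varphi_D\in[0,\infty]$.

Let $f\in\cF(D)$ be a $(K,L)$-profile with $K\ge L\ge1$. Lemma \ref{log}, with $v=1+\varphi_D/\eps$ and $R=0$, gives
\begin{equation}\label{var}
\Var_f\big(\log(\varphi_D+\eps)\big)\le CK/L,\qquad\eps>0.
\end{equation}
Suppose that $f_z\in\cF(D)$ for all $z$ on a path of length $s$ from $0$ to $y$. By \eqref{rho}, the path can be cut into at most $1+CsK^{1/\alpha}$ pieces to each of which \eqref{overlap} applies. Summing and letting $\eps\to0$, we get
\begin{equation}\label{slide}
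\int wf^2dx\le\int wf_y^2\,dx+C(K/L)^{1/2}\big(1+sK^{1/\alpha}\big).
\end{equation}

\begin{lemma}\label{irred}
We have $w\in L^1_{\rm loc}(D)$, and each $P_t^D$ is positivity improving.
\end{lemma}

\begin{proof}
Let $D''\subset D$ be a compact set with $\int_{D''}\varphi_D\,dx>0$. Choose a connected finite union $D'$ of open balls such that $D''\subset D'$ and ${\rm cl}\,D'\subset D$. Choose $r>0$ smaller than both ${\rm dist}(D'',\partial D')$ and ${\rm dist}(D',\partial D)$, and let $f\in\cF(B(0,r))$ be a profile with $K\ge L\ge1$. Then $\int_{D'}f_y^2(x)\,dy=1$ for $x\in D''$.

It follows that $\int\varphi_Df_y^2\,dx>0$ for some $y\in D'$. For this $y$, the functions $\log(\varphi_D+\eps)$ are bounded below, uniformly in $\eps$, on a fixed set of positive $f_y^2dx$-measure. So \eqref{var} gives $\int wf_y^2\,dx<\infty$. By \eqref{slide}, this integral is then bounded over all $y\in D'$. Integrating in $y$, we get $w\in L^1(D'')$.

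Thus every non-negative ground state is positive a.e. The positive and negative parts of a ground state lie in the same eigenspace, so no ground state changes sign and $\lambda_D$ is simple. A positivity preserving self-adjoint semigroup with a simple, a.e.\ positive ground state is positivity improving, see \cite[Theorem XIII.44]{RS}.
\end{proof}

The continuity and strict positivity of $\varphi_D$ at every point are shown in Remark \ref{cont}. They are not needed here. The next result says that $\varphi_D$ can be very small only on sets with a very large principal eigenvalue.

\begin{proposition}\label{small}
For every $\theta>1/\alpha-\gamma/\beta$ there is $C$ such that, if $S\subset D$ is Borel, $L\ge2$ and $\lambda(S)\le L$, then
\[
\esssup_S\varphi_D\ge\exp(-CL^\theta).
\]
\end{proposition}

\begin{proof}
Write $\theta=1/\alpha-\gamma/\beta+\eps$, and note that $1/\alpha-\gamma/\beta\ge0$. By Lemma \ref{split} and \eqref{FK}, every subset $S_0$ of a fixed ball with $\lambda(S_0)\le CL$ carries a $(C'L\log L,L)$-profile. We call such a function a profile \emph{of level $L$}.

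For each small dyadic $r$, fix a profile $f^{(r)}\in\cF(B(0,r/2))$ of level $r^{-\beta}$, and put
\[
W(r):=\sup_{\delta_D(y)\ge r}\int w(y+z)f^{(r)}(z)^2\,dz.
\]
This is finite by Lemma \ref{irred}.

Let $x\in D$, and let $f\in\cF(D\cap B(x,r_D))$ be a profile of level $L$. Let $s\le r_D$ and $r\le\varrho(s)$. For $|z|<r$, translate $f$ along the segments from $0$ to $se$ and from $se$ to $se+z$. By \eqref{geom}, all these translates lie in $\cF(D)$, so \eqref{slide} applies. We average it in $z$ against $f^{(r)}(z)^2dz$. By Fubini's theorem and \eqref{geom},
\[
\iint w\,f_{se+z}^2\,dy\,f^{(r)}(z)^2dz=\int f(y)^2\int w(y+se+z)f^{(r)}(z)^2\,dz\,dy\le W(r).
\]
Absorbing the logarithms in $L^\eps$, we obtain
\begin{equation}\label{transfer}
\int wf^2dy\le W(r)+CL^\eps\big(1+sL^{1/\alpha}\big).
\end{equation}

Suppose that $\gamma>0$. Apply \eqref{transfer} to the translates of $f^{(r)}$, with $2r$ in place of $r$ and $s=Cr^\gamma$. For small $r$ this gives $W(r)\le W(2r)+Cr^{-\beta\theta}$. Hence $W(r)\le Cr^{-\beta\theta}$.

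Now let $\lambda(S)\le L$, where we may assume that $L$ is large. A fixed finite partition of unity and \eqref{cut} show that $\lambda(S\cap B(x,r_D))\le CL$ for some $x\in D$. Take a profile $f$ of level $L$ carried by this set. If $\gamma>0$, use \eqref{transfer} with $r$ comparable to $L^{-1/\beta}$ and $s=Cr^\gamma$. If $\gamma=0$, use it with $s=r_D$ and a fixed $r$. In both cases $\int wf^2dy\le CL^\theta$, which proves the claim.
\end{proof}

Under assumption 1) we can take $\theta<1$ in Proposition \ref{small}. Put $M:=CL^\theta+1$, with $C$ as in that proposition. Then the set $U:=\{x\in D:\varphi_D(x)<e^{-M}\}$ satisfies $\lambda(U)>L$. The function $v_t:=(P_t^D1-e^M\varphi_D)^+$ belongs to $\cF(U)$. By \eqref{plus},
\begin{align*}
\frac12\frac d{dt}\|v_t\|_2^2&=-\cE(P^D_t1-e^M\varphi_D,v_t)-e^M\lambda_D\int\varphi_Dv_t\,dx\\
&\le-\cE(v_t)\le-\Lambda^{-1}L\|v_t\|_2^2.
\end{align*}
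Together with \eqref{ultra}, this gives
\[
P^D_{2t}1\le P_t^Dv_t+e^M\varphi_D\le Ct^{-d/\alpha}e^{-Lt/\Lambda}+e^M\varphi_D.
\]
The choice $L=t^{-1}\log^2t$ yields \eqref{key} with $\kappa=1/2$ and a slightly larger $\theta<1$.

\subsection{The proof of \eqref{key} in the non-symmetric case}\label{sec.non}
Assume 2) and fix $\sigma\in(1/\alpha,3/4)$. Note that $\sigma>1/2$. In this case we translate the paths of the process instead of test functions.

\begin{lemma}\label{shift}
There is an integer $m$ such that, for all small $\Delta>0$ and $|z|\le\Delta^\sigma$,
\[
\big\|\big(p_\Delta(\cdot-z)-m\,p_\Delta\big)^+\big\|_1\le\Delta.
\]
\end{lemma}

\begin{proof}
Fix $\sigma'\in(1/\alpha,\sigma)$ and $m\ge2/(\sigma-\sigma')$. Put $s:=\Delta/m$ and $R:=s^{-\sigma'}$. Let $\chi$ be a Schwartz function with $\int e^{i\xi\cdot x}\chi(x)\,dx=1$ for $|\xi|\le1$, and let $\chi^R:=R^d\chi(R\,\cdot)$. Since $sR^\alpha$ is a negative power of $s$,
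\[
\|p_s-p_s*\chi^R\|_\infty\le C\int_{|\xi|>R}e^{-s{\rm Re}\,\psi(\xi)}d\xi\le Cs.
\]
By \eqref{exit} and the decay of $\chi$, both $p_s$ and $|p_s*\chi^R|$ have integral at most $Cs$ outside the unit ball. Hence
\[
\|p_s-p_s(\cdot+z)\|_1\le Cs+CR|z|\le C\Delta^{\sigma-\sigma'}.
\]
Write $p_s=h_1+h_2$, where $h_1:=\min\{p_s,p_s(\cdot+z)\}$. Then $h_1(\cdot-z)\le p_s$, $0\le h_2\le p_s$ and $\|h_2\|_1\le C\Delta^{\sigma-\sigma'}$. We have
\[
p_\Delta=h_2^{*m}+\sum_{j=0}^{m-1}h_2^{*j}*h_1*p_s^{*(m-1-j)}.
\]
After translation by $z$, each term of the sum is at most $p_\Delta$. The remaining term has mass at most $C\Delta^2$.
\end{proof}

\begin{lemma}\label{push}
Let $V$ be open, $x\in V$, and suppose that $V+sy\subset D$ for all $s\in[0,1]$. If $t$ is small and the integer $n\ge1$ satisfies $|y|/n\le(t/n)^\sigma$, then
\[
P^D_t(x,V+y)\ge m^{-n}\big(1-t-(m+1)P_x(\tau_V\le t)\big).
\]
\end{lemma}

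\begin{proof}
Put $\Delta:=t/n$ and $z:=y/n$. Let $\mu_i$ be the law of $X_{i\Delta}+iz$ on the event $\{\tau_V>i\Delta\}$, and let $\pi_i:=P^D_{i\Delta}(x,\cdot)$. Put $\mu_i':=\mu_i\wedge m^i\pi_i$, and let $\eps_i$ be the mass of $\mu_i-\mu_i'$. Thus $\eps_0=0$. Consider the chain of measures
\[
\mu_{i+1},\qquad\mu_i'*p_\Delta(\cdot-z),\qquad m\,\mu_i'*p_\Delta,\qquad m\,\mu_i'P^D_\Delta.
\]
Each is dominated by the next, up to a remainder. The first remainder has mass at most $\eps_i$. By Lemma \ref{shift}, the second has mass at most $\Delta$. Since $V+iz\subset D$, the third has mass at most
\[
m\int P_{x'}(\tau_{V+iz}\le\Delta)\,\mu_i(dx')=m\,P_x\big(i\Delta<\tau_V\le(i+1)\Delta\big).
\]
The last measure in the chain is at most $m^{i+1}\pi_{i+1}$. So $\eps_{i+1}$ is at most the sum of the three masses, and therefore $\eps_n\le t+mP_x(\tau_V\le t)$. It remains to note that $m^n\pi_n(V+y)\ge P_x(\tau_V>t)-\eps_n$.
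\end{proof}

We first check positivity. Since $\sigma<1$, an integer $n$ as in Lemma \ref{push} always exists. Suppose that the $2\eps$-neighborhood of a segment $[x_0,x_1]$ lies in $D$. For $x\in B(x_0,\eps)$ take $V=B(x,\eps)$ and $y=x_1-x$. By \eqref{exit}, $P_t^D(x,B(x_1,\eps))>0$ for all $t\le t(\eps)$. We chain such steps along a polygonal path, allowing $x_0=x_1$. This shows that $P^D_t(x,O)>0$ for all $t>0$, all $x\in D$ and all non-empty open $O\subset D$.

If $S\subset D$ has positive measure, then $P_s^D1_S$ is continuous and, for small $s$, not identically zero. Hence $P_t^D1_S>0$ everywhere in $D$, for every $t>0$.

Thus $P_1^D$ is a positivity improving Hilbert--Schmidt operator. By Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, its spectral radius is a positive simple eigenvalue with a positive eigenfunction $\varphi_D$. By simplicity, $\varphi_D$ is an eigenfunction of every $P_t^D$. It is bounded, continuous and strictly positive by the above. The same argument gives $\hat\varphi_D$.

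Put $\kappa:=1/(8(m+1))$ and $G_t:=\{x\in D:P_x(\tau_D\le t)\le\kappa\}$. By \eqref{exit}, there is $C_0$ such that $D_t:=\{\delta_D\ge C_0\sqrt t\}$ is contained in $G_t$ for small $t$.

Let $x\in G_t$ and $V:=D\cap B(x,r_D)$. For small $t$ we have $P_x(\tau_V\le t)\le2\kappa$. By \eqref{geom}, there is a vector $y=C\sqrt t\,e$ with $V+y\subset D_{2t}$. Lemma \ref{push} applies with some $n\le Ct^{-\theta}$, where
\[
\theta:=\frac{\sigma-1/2}{1-\sigma}\in(0,1).
\]
Since $\varphi_D\ge P_t^D\varphi_D$, we obtain
\[
\inf_{D_t}\varphi_D\ge\inf_{G_t}\varphi_D\ge\exp(-Ct^{-\theta})\inf_{D_{2t}}\varphi_D.
\]
We iterate until $t$ reaches a fixed size, and use that $\varphi_D$ is bounded below on compact sets. This gives $\varphi_D\ge\exp(-Ct^{-\theta})$ on $G_t$. Outside $G_t$ we have $P_t^D1<1-\kappa$. Hence \eqref{key} holds with a slightly larger $\theta<1$, and Theorem \ref{main} is proved.\qed

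\section{Ellipticity of the symbol and interior H\"older regularity}\label{sec.holder}

\begin{theorem}\label{holder}
Assume S) and $E(\alpha)$ for some $\alpha>0$. There is $\vartheta>0$, depending only on $d$, $\alpha$ and $\Lambda$, with the following property. Let $u\in\cF$ and $h$ be bounded, and suppose that $\cE(u,\phi)=\int h\phi\,dx$ for all $\phi\in\cF$ with compact support in $B(x_0,r)$. Then $u$ has a version satisfying
\[
|u(x)-u(y)|\le C\big(\|u\|_\infty+\|h\|_\infty\big)|x-y|^\vartheta,\qquad x,y\in B(x_0,r/2),
\]
where $C$ depends only on $\psi$, $\alpha$, $\Lambda$ and $r$.
\end{theorem}

We show that at a positive proportion of scales there is a profile with uniformly good constants, and that at each such scale the oscillation of $u$ decreases. In Sections \ref{sec.good} and \ref{sec.growth} all constants depend only on $d$, $\alpha$ and $\Lambda$. Only the meaning of ``large'' depends on $\psi$ and $r$.

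\subsection{Good levels}\label{sec.good}
Put $d_*:=2d/\alpha$. Call $L=2^n$ \emph{good} if $N(2^jL)\le2^{jd_*}N(L)$ for all integers $j\ge0$.

The numbers $b_n:=nd_*-\log_2N(2^n)$, $n\ge0$, satisfy $b_n\ge nd_*/2-O(1)$ and $b_{n+1}\le b_n+d_*$. For large $j$, let $n_j$ be the last $n$ with $b_n\le jd_*$. Then $2^{n_j}$ is good, and
\begin{equation}\label{levels}
n_j+1\le n_{j+1},\qquad n_j\le2j+O(1).
\end{equation}

Fix a large good $L$ and put $V:=1/N(L)$. Applying \eqref{unc} at the levels $2^jL$, we get
\begin{equation}\label{FK2}
\lambda(U)\ge\frac L4\Big(\frac V{2|U|}\Big)^{1/d_*}\qquad\text{if }0<|U|\le V/2.
\end{equation}

\begin{lemma}\label{goodprof}
There are $C_1\ge1$, a set $S\subset B(0,r/20)$ with $|S|\le32V$, and a $(C_1L,L)$-profile $f\in\cF(S)$.
\end{lemma}

\begin{proof}
Let $p$ be the probability density with characteristic function $e^{-\psi/L}$. Then $\|p\|_2^2\ge e^{-2}/V$. Since $L$ is good, $\|p\|_2^2\le\|p\|_\infty\le C/V$ and $\cE_0(p)\le CL/V$.

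Let $\zeta\in C_c^\infty(B(0,r/20))$ satisfy $0\le\zeta\le1$ and be equal to $1$ near $0$. As $L\to\infty$, the mass of $p$ concentrates at $0$. So for large $L$ we have $\|\zeta p\|_2^2\ge1/(8V)$ and, by \eqref{cut}, $\cE_0(\zeta p)\le CL/V$.

Since $\|\zeta p\|_1\le1$, the function $(\zeta p-1/(32V))^+$ has squared norm at least $1/(16V)$, and it vanishes outside a set $S_0\subset B(0,r/20)$ with $|S_0|\le32V$. Thus $\lambda(S_0)\le CL$. Now apply Lemma \ref{split}. By \eqref{FK2}, the integer $n$ given there is bounded in terms of $d_*$.
\end{proof}

Let $\rho(z)=\|f-f_z\|_2$ as before. It equals $\sqrt2$ for $|z|\ge r/10$. Moreover $|\rho(x+y)-\rho(x)|\le\|f-f_y\|_2$. Integrating the square of this bound against $\nu$, and taking difference quotients along the range of $Q$, we find that $\rho\in\cA$ and $\Gamma(\rho)\le\cE_0(f)$. Also $\iint ff_z\,dx\,dz=\|f\|_1^2\le32V$. Hence
\begin{equation}\label{rho2}
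\Gamma(\rho)\le C_1L,\qquad|\{\rho\le1\}|\le64V.
\end{equation}

\subsection{A growth lemma}\label{sec.growth}
In this subsection a \emph{test function} is a bounded non-negative element of $\cF(B(0,r/4))$.

\begin{lemma}\label{DG}
There is $\eps_0\in(0,1/2)$ with the following property. Let $F,H\in\cA$ satisfy $F\ge0$, $\{F<1\}\subset B(0,r/4)$ and $\Gamma(H)\le16C_1L$. Suppose that $\cE(F,\phi)\ge\cE(H,\phi)-L\int\phi\,dx$ for all test functions $\phi$. If $|\{F<1\}|\le\eps_0V$, then $F\ge3/4$ a.e.
\end{lemma}

\begin{proof}
For $n\ge0$ put $\phi_n:=(3/4+2^{-n-2}-F)^+$ and $U_n:=\{\phi_n>0\}$. By \eqref{plus} and \eqref{CS},
\[
\cE(\phi_n)\le-\cE(F,\phi_n)\le C\big(L|U_n|\,\cE_0(\phi_n)\big)^{1/2}+L|U_n|.
\]
So $\cE_0(\phi_n)\le CL|U_n|$. Since $\phi_n\ge2^{-n-3}$ on $U_{n+1}$, inequality \eqref{FK2} shows that $a_n:=|U_n|/V$ satisfies $a_{n+1}\le C4^na_n^{1+1/d_*}$. Hence $a_n\to0$ if $a_0$ is small enough.
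\end{proof}

For $F=H=4\rho$ the conclusion of Lemma \ref{DG} is false, because $\rho$ is continuous and $\rho(0)=0$. Therefore the set $O:=\{\rho<1/4\}$ satisfies $|O|>\eps_0V$. We have
\[
\int f(y)\int_Of(y+z)\,dz\,dy\ge|O|/2,\qquad\|f\|_1\le(32V)^{1/2}.
\]
So $\int_Of(y+z)\,dz\ge|O|\,(128V)^{-1/2}$ for some $y\in S$. We replace $f$ by $f(y+\cdot)$, which does not change $\rho$. The new profile vanishes outside $B(0,r/10)$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{center}
\int_Of^2dx\ge\eps_0/128.
\end{equation}

\begin{lemma}\label{growth}
There is $\eta\in(0,1/2)$ with the following property. Let $v,R\in\cA$ satisfy $v\ge0$ on $\R^d$ and $\Gamma(R)\le\eta^2L$. Suppose that $\cE(v,\phi)\ge\cE(R,\phi)-\eta L\int\phi\,dx$ for all test functions $\phi$. If $\int_{\{v\ge1\}}f^2dx\ge1/2$, then
\[
v\ge\eta\big(\tfrac12-\rho\big)\qquad\text{a.e.\ in }\R^d.
\]
\end{lemma}

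\begin{proof}
Put $w:=-\log(v+\eta)$. If $\rho(z)\le1$, then $f_z$ vanishes outside $B(0,r/5)$. Lemma \ref{log}, applied to $1+v/\eta$ and $R/\eta$, gives $\Var_{f_z}(w)\le C$ with $C$ independent of $\eta$. Since $w\le0$ on a set of $f^2dx$-measure at least $1/2$, we get $\int wf^2dx\le C$. By \eqref{overlap} it follows that
\[
\int w^+(x+z)^2f(x)^2\,dx\le C\qquad\text{if }\rho(z)\le1.
\]
Integrate this in $z$ and use \eqref{rho2} and \eqref{center}. We find a point $x_1\in O$ with $\int_{\{\rho\le1\}}w^+(x_1+z)^2\,dz\le CV$.

Put $F:=v/\eta+\rho(\cdot-x_1)$ and $H:=R/\eta+\rho(\cdot-x_1)$. On $\{F<1\}$ we have $\rho(\cdot-x_1)<1$ and $w>|\log(2\eta)|$. So this set lies in $B(0,r/5)$ and has measure at most $CV/\log^2(2\eta)$. For small $\eta$, Lemma \ref{DG} gives $F\ge3/4$. Finally, $\rho(\cdot-x_1)\le\rho+1/4$.
\end{proof}

\subsection{The proof of Theorem \ref{holder}}
Assume that $\|u\|_\infty+\|h\|_\infty\le1$, and move the origin to an arbitrary point of $B(x_0,r/2)$. Put $q:=1-\eta/4$ and fix an integer $J$ with $2^{J/2}\ge(1+\sqrt{C_1})/q$. By \eqref{levels}, there are large good levels $L_k$, $k\ge0$, such that
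\[
L_0\ge1/\eta,\qquad L_{k+1}\ge2^JL_k,\qquad L_k\le C4^{Jk}.
\]
Let $f^{(k)}$ and $\rho_k$ be the functions constructed above for $L_k$. Define $R_0:=0$ and $R_{k+1}:=(R_k+\eta\rho_k)/q$. By \eqref{rho2} and induction, $\Gamma(R_k)\le\eta^2L_k$. Also $q^{-k}\le\eta L_k$.

We claim that there are constants $u_k$ with $|u_{k+1}-u_k|\le q^k$ and
\begin{equation}\label{ind}
|u-u_k|\le q^k(1+R_k)\qquad\text{a.e.\ in }\R^d.
\end{equation}
For $k=0$ take $u_0=0$. Assume \eqref{ind} and let $\tilde u:=\pm q^{-k}(u-u_k)$. We choose the sign so that $\tilde u\ge0$ on a set of $(f^{(k)})^2dx$-measure at least $1/2$. Lemma \ref{growth} applies to $v=1+R_k+\tilde u$ and $R=R_k$. It gives
\[
-1+\eta/2-R_k-\eta\rho_k\le\tilde u\le1+R_k.
\]
Hence $|\tilde u-\eta/4|\le q(1+R_{k+1})$, which is \eqref{ind} for $k+1$.

Let $u_\infty:=\lim u_k$. Since $q^kR_k=\eta\sum_{j<k}q^j\rho_j$, estimates \eqref{ind} and \eqref{rho} give, for a.e.\ $x$,
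\[
|u(x)-u_\infty|\le\sum_{j\ge0}q^j\min\{2,\,C2^{Jj}|x|^{\alpha/2}\}\le C|x|^\vartheta,\qquad\vartheta:=\frac{\alpha}{2J}\log_2\frac1q.
\]
The origin was arbitrary. As a function of its position, $u_\infty$ is the required version of $u$.\qed

\begin{remark}\label{cont}
Theorem \ref{holder}, with $h=\lambda_D\varphi_D$, shows that the eigenfunction of Section \ref{sec.sym} is continuous in $D$. It is positive a.e.\ by Lemma \ref{irred}. So, around any point of $D$, Lemma \ref{growth} applies with $R=0$ to a large multiple of $\varphi_D$. Hence $\varphi_D$ is positive everywhere in $D$.
\end{remark}

\section{Optimality of the critical orders}\label{sec.sharp}

\begin{theorem}\label{sharp}
Let $d=2$.
\begin{enumerate}
\item[1)] Let $0<\alpha<\beta\le2$ and $0<\gamma\le1$ satisfy $1/\alpha-\gamma/\beta>1$, and let $D=\{|x_1|^\gamma<x_2<1\}$. There are a symmetric operator \eqref{A} satisfying $E(\alpha)$ and $U(\beta)$, and a weak subsolution $u$ of $-Au=0$ with $u<\bar u=0$ in $D$, such that
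\[
\inf_D\frac{\bar u-u}{\varphi_D}=0.
\]
In particular, both \eqref{hopf} and \eqref{IU} fail.
\item[2)] Let $\alpha<4/3$. There are an operator \eqref{A} satisfying $E(\alpha)$ and a triangle $D$ for which \eqref{IU} fails for every $t>0$.
\end{enumerate}
\end{theorem}

For $\alpha<1$ one can take $\gamma>0$ small in part 1), so this part also covers domains with continuous boundary.

\subsection{The proof of part 1)}
We use jumps that kill the process near the tip of $D$ but cannot carry it away from there. Decreasing $\beta$ slightly if necessary, we may assume that $\beta<2$. Put $\theta_0:=1/\alpha-\gamma/\beta>1$ and
\[
\sigma:=\frac{\beta(2-\alpha)}{\alpha(2-\beta)}>\frac\beta\alpha,\qquad r_1:=\frac12,\qquad r_{n+1}:=r_n^\sigma,\qquad L_n:=r_n^{-\beta}.
\]
Then $L_{n+1}r_{n+1}^2=L_n^{1-2/\alpha}$. Let $\mu_n$ be the law of $s(\pm3,\pm1)$, where $s$ is uniform on $[r_n,2r_n]$ and the signs are fair, all independent. Take $Q=0$, $b=0$ and $\nu:=\sum_nL_n\mu_n$.

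The symbol is comparable to $\sum_nL_n\min\{1,r_n^2|\xi|^2\}$. For $1/r_n\le|\xi|\le1/r_{n+1}$ it is therefore comparable to
\[
r_n^{-\beta}+r_{n+1}^{2-\beta}|\xi|^2=L_n+L_n^{1-2/\alpha}|\xi|^2.
\]
The left side is at most $2|\xi|^\beta$. By the inequality between weighted arithmetic and geometric means, the right side is at least $|\xi|^\alpha$. So $E(\alpha)$ and $U(\beta)$ hold.

Put $h_n:=r_n^\gamma/2$ and $D_n:=D\cap\{x_2<h_n\}$, and let $T_n$ be the exit time from $D_n$. A jump $s(\pm3,\pm1)$ with $s\ge r_n$ from a point of ${\rm cl}\,D_n$ leaves $D$. Indeed, its endpoint $x'$ has $|x_1'|>2s$, whereas $x'\in D$ would require
\[
|x_1'|<(x_2')^{1/\gamma}\le\max\{(2h_n)^{1/\gamma},2s\}=2s.
\]
Hence, on the event $\{T_n<\tau_D\}$, only jumps with indices greater than $n$ occur up to time $T_n$.

Let $Y$ be the second coordinate of the process formed by those jumps. It is symmetric, its jumps are at most $2r_{n+1}$, and its variance per unit time is at most $CL_n^{1-2/\alpha}$. Fix $0<\eps<\min\{\theta_0-1,\sigma/\beta-1/\alpha\}$ and put $\zeta:=L_n^{1/\alpha+\eps}$, so that $\zeta r_{n+1}\le1$. Fix $t>0$. For large $n$ and $x\in D$ with $x_2<h_n/2$, Doob's inequality for $e^{\zeta Y}$ gives
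\begin{equation}\label{slow}
P_x(T_n\le t,\ T_n<\tau_D)\le\exp\big(-\zeta h_n/2+CtL_n^{1+2\eps}\big)\le\exp\big(-L_n^{\theta_0+\eps}/8\big).
\end{equation}

On the other hand, $D\cap\{x_2<h_n/2\}$ contains a ball of radius $r_n/C$. By Proposition \ref{small}, it contains a point $x^n$ with
\begin{equation}\label{big}
\varphi_D(x^n)\ge\exp\big(-CL_n^{\theta_0+\eps/2}\big).
\end{equation}

Let $g:=\varphi_D1_{\{x_2>1/2\}}$. Put $u:=-\int_0^\infty P_s^Dg\,ds$ in $D$ and $u:=0$ elsewhere. This is a weak subsolution of $-Au=0$ with $\bar u=0$. It is negative in $D$ by Lemma \ref{irred} and the absolute continuity of $P_s^D(x,\cdot)$. Since $g\le\varphi_D\le1$ and $g=0$ on $D_n$,
\[
-u(x^n)\le t\,P_{x^n}(T_n\le t,\ T_n<\tau_D)+\lambda_D^{-1}e^{-\lambda_Dt}\varphi_D(x^n).
\]
Divide by $\varphi_D(x^n)$ and use \eqref{slow} and \eqref{big}. Letting first $n\to\infty$ and then $t\to\infty$, we get $u(x^n)/\varphi_D(x^n)\to0$.\qed

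\subsection{The proof of part 2)}
Here the process can survive by jumping back and forth between two vertices, while a strong drift makes it much harder to reach the interior. Since $E(\alpha)$ becomes stronger as $\alpha$ increases, we may assume that $1<\alpha<4/3$. Let
\begin{gather*}
D:=\{0<x_1<\min\{x_2,1-x_2\}\},\\
\ell_+(x):=x_2-x_1/2,\qquad\ell_-(x):=1-x_2-x_1/2,\qquad\ell:=\min\{\ell_+,\ell_-\}.
\end{gather*}
Put $h_1:=10^{-2}$, $h_{n+1}:=h_n^{(n+1)^2}$ and $L_n:=h_n^{-2+1/n}$. Let $X-X_0$ be the sum of the following independent processes.
\begin{itemize}
\item $Z_t=(2,1)Z_t^++(2,-1)Z^-_t$, where $Z^\pm$ are independent spectrally positive stable processes with $\E e^{-\zeta Z^\pm_t}=e^{t\zeta^\alpha}$ for $\zeta\ge0$.
\item $(Y_t^n,0)$ for $n\ge1$, where $Y^n_t=6h_n(L_nt-N^n_t)$ and $N^n$ is a Poisson process of rate $L_n$. Note that $\sum L_nh_n^2<\infty$.
\item A compound Poisson process $J$ that makes each of the jumps $(-h_n/4,\pm(1-2h_n))$, $n\ge1$, at rate $2^{-n}$.
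\end{itemize}
The component $Z$ ensures $E(\alpha)$. Put $b_n:=6\sum_{j\le n}h_jL_j=h_n^{-1+o(1)}$. Fix $t>0$, let $n$ be large, and start the process at $x^n:=(h_n/4,h_n)$.

\subsubsection*{A lower bound for the survival probability}
Let $\Delta:=h_n/(4b_n)=h_n^{2+o(1)}$. Consider the following four independent events.
\begin{enumerate}
\item[(i)] $N^j_t=0$ for all $j\le n$.
\item[(ii)] $|Z_s|\le h_n/100$ for $s\le t$.
\item[(iii)] $|\sum_{j>n}Y^j_s|\le h_n/100$ for $s\le t$.
\item[(iv)] Up to time $t+\Delta$, the process $J$ makes exactly one jump in each interval $[i\Delta,(i+\frac12)\Delta]$, $1\le i\le t/\Delta$, and no other jumps. These jumps have index $n$ and go alternately up and down, the first one going up.
\end{enumerate}
The events (i) and (iv) have probability at least $\exp(-h_n^{-2+o(1)})$. The event (ii) has probability at least $\exp(-Ch_n^{-\alpha})$, by the small ball estimate for stable processes \cite[Chapter VIII]{Ber}. The event (iii) has probability at least $1/2$, by Doob's inequality.

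On their intersection, up to time $t$, the first coordinate of $X$ stays in $(0,2h_n/3)$. The second stays within $h_n/100$ of $h_n$ or of $1-h_n$. Hence
\begin{equation}\label{surv}
P^D_t1(x^n)\ge\exp\big(-h_n^{-2+o(1)}\big).
\end{equation}

\subsubsection*{An upper bound for the probability of reaching the interior}
Let $T_n$ be the exit time from $D_n:=D\cap\{\ell<3h_n\}$. On ${\rm cl}\,D_n$ we have $x_1\le6h_n$. So a jump of $Y^j$ with $j\le n$, or a jump of $J$ with index less than $n$, takes any point of this set out of $D$. Every other jump of $J$ either leaves $D$ or lands in $\{\ell<2h_n\}$.

It follows that on $\{T_n<\tau_D\}$ one of the functions $\ell_\pm$ increases by at least $h_n$ between the last jump of $J$ (or time $0$) and $T_n$. During that interval $X$ has the increments of
\[
X'_s:=Z_s+\Big(b_ns+\sum_{j>n}Y^j_s,\ 0\Big).
\]
We have $\ell_\pm(X_s')-\ell_\pm(0)=-2Z_s^\mp-\frac12b_ns-\frac12\sum_{j>n}Y_s^j$. For $0\le\zeta\le1/h_{n+1}$, the logarithm of the exponential moment of order $\zeta$ of this variable is at most
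\[
s\Big((2\zeta)^\alpha-\zeta b_n/2+C\zeta^2\sum_{j>n}L_jh_j^2\Big).
\]
Define $\zeta>0$ by $(2\zeta)^\alpha=\zeta b_n/4$, so that $\zeta=h_n^{-1/(\alpha-1)+o(1)}$. Both $h_{n+1}$ and $\sum_{j>n}L_jh_j^2$ are $O(h_n^{n+1})$. So for large $n$ this $\zeta$ is admissible and the above expression is negative. By the maximal inequality for positive supermartingales, each of $\ell_\pm(X')$ ever increases by $h_n$ with probability at most $e^{-\zeta h_n}$.

The expected number of jumps of $J$ up to time $t$ is $2t$. Summing over these jumps and the initial time, we get
\begin{equation}\label{esc}
P_{x^n}(T_n\le t,\ T_n<\tau_D)\le2(1+2t)\exp\big(-h_n^{1-1/(\alpha-1)+o(1)}\big).
\end{equation}

Since $\alpha<4/3$, we have $1/(\alpha-1)-1>2$. With $S:=D\cap\{\ell>1/4\}$, estimates \eqref{surv} and \eqref{esc} give $P_t^D1_S(x^n)/P^D_t1(x^n)\to0$. This is incompatible with \eqref{IU}.\qed

\begin{remark}\label{open}
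We do not decide what happens at the critical orders themselves, and Theorem \ref{sharp} does not cover $\alpha=\beta$. Its part 2) concerns \eqref{IU} only. We do not know whether the bound $\bar u-u\ge a\varphi_D$ can fail in a Lipschitz domain for a non-symmetric operator with $1<\alpha\le4/3$. Operators with measurable coefficients in non-divergence form, which are allowed in \cite{KK}, are not covered by our methods.
\end{remark}

\end{document}
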